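# Every knot is an edge of a one-vertex triangulation: a proof by turning the sphere inside out

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that every knot in $S^3$ is an edge of a one-vertex triangulation. A single coning makes the knot an edge. To lower the number of vertices, we delete a tetrahedron and use the remaining ball to subdivide the classical one-tetrahedron 3-sphere.

## 1. Introduction

**Theorem.** *For every knot $K\subset S^3$ there is a one-vertex $\Delta$-complex structure on $S^3$ in which $K$ is an edge.*

### Previous proofs

This is the main theorem of Ibarra, Mathews, Purcell and Spreer [IMPS]. They obtain the knot complement by Dehn filling a hyperbolic fully augmented link. Using polyhedral decompositions and layered solid tori, they build an ideal triangulation with a face spanning a meridian, and they insert a folded tetrahedron at that face. The statement also appears in Morvan [Mo, Proposition 1], whose proof refers to an algorithm of Kashaev.

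The shortest earlier route that I know is that of He, Sedgwick and Spreer [HSS], summarised in [IMPS, §4.2]. One places $K$ in the 1-skeleton of a triangulation. One then merges vertices by repeatedly cutting along a triangle and inserting a self-glued tetrahedron. This move is an economical form of Weeks's drilled pillow [W], and it is dual to Matveev's arch construction [Ma].

The work in that route lies in justifying the move. It is performed at a triangle whose vertices and edges may already be identified, and it must be shown to preserve both the manifold and the knot type. For the statement about the manifold, see [RST, Proposition 5.1] and [DP, §3.1], which use special spines.

### What is new

The new contribution is a proof with no such move to justify. Each step retriangulates the inside of a ball in a space already known to be $S^3$. The knot type is preserved because the whole knot stays inside an embedded ball. There are no knot diagrams, spines, ideal triangulations, Dehn fillings or case distinctions. The only gluing whose homeomorphism type must be recognised is the classical one-tetrahedron sphere.

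The proof also gives gluings that respect vertex orders, as Hatcher's definition of a $\Delta$-complex requires. It extends to links in any closed connected 3-manifold. It uses a number of tetrahedra linear in the crossing number, but it does not improve the constants of [IMPS] or [HSS].

Several ingredients have precedents. Coning a ball from a boundary vertex is standard. Viewing the complement of a facet as a subdivision of that facet is the idea of a Schlegel diagram. Barchechat [B, Proposition 4.2] reduces the number of vertices, with no knot present, by connected sums with the one-tetrahedron sphere. His sums are formed by inserting additional tetrahedra. Lemma 2 below can also be read as a connected sum with that sphere. We take the sum along an embedded tetrahedron, which makes it an ordinary subdivision.

## 2. Conventions and standard facts

All spaces, subspaces and maps are piecewise linear. In particular, knots are tame.

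A *triangulation* of $M$ means a finite $\Delta$-complex structure [H, p. 103]. This is a finite family of maps from standard ordered simplices to $M$, closed under restriction to faces, such that the open simplices are mapped injectively and their images partition $M$. For a closed 3-manifold, it amounts to gluing the faces of finitely many tetrahedra in pairs by order-preserving affine maps.

A simplicial triangulation becomes a triangulation in this sense once its vertices are ordered. Whenever we form a cone, we list its apex first.

We use the existence of tubular neighbourhoods, the existence of simplicial triangulations with prescribed subpolyhedra as subcomplexes, and two textbook facts about balls [RS, Chapters 1–4].

* **(A)** The closure of the complement of a 3-ball in $S^3$ is a 3-ball (Alexander's theorem).
* **(B)** A homeomorphism between the boundaries of two balls extends over the balls, by coning. The same holds for pairs consisting of a 3-ball and an unknotted proper arc.

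Applying (B) to the complementary balls given by (A) yields:

* **(C)** If $A\subset S^3$ is a 3-ball, then every embedding $A\to S^3$ extends to a homeomorphism of $S^3$.

**The one-tetrahedron sphere.** Let $\Delta=[0123]$ be the standard tetrahedron. Glue $[012]$ to $[123]$ and $[013]$ to $[023]$, preserving the vertex orders. The result is a well-known one-vertex triangulation of $S^3$; see, for example, [KLV, §4.1]. We write
$$q\colon \Delta\longrightarrow S^3$$
for the quotient map.

For completeness, here is a check. The quotient has one vertex and two edges, $x=\{01,12,23,02,13\}$ and $y=\{03\}$. The vertex link is a closed connected surface with Euler characteristic $4-6+4=2$, so the quotient is a 3-manifold. Thicken its cells to handles. The triangle $[013]$ runs over $y$ exactly once, so their handles cancel, leaving a Heegaard splitting of genus one. The fundamental group $\langle x,y\mid x^2=x,\ x^2=y\rangle$ is trivial, and the only simply connected manifold with a genus-one splitting is $S^3$.

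## 3. The proof

The Theorem follows by applying Lemma 1 once, and then Lemma 2 until one vertex remains.

**Lemma 1.** *The knot $K$ is a single edge of some triangulation of $S^3$.*

*Proof.* Let $N$ be a tubular neighbourhood of $K$, and let $D$ be a meridian disc of $N$, meeting $K$ at its centre $v$. Choose a simplicial triangulation of $S^3$ with $N$, $D$ and $v$ as subcomplexes. Order its vertices with $v$ first.

Cutting $N$ along $D$ gives a triangulated ball $P\cong D\times[0,1]$. In it, $K$ becomes the arc $\{v\}\times[0,1]$, with ends $v_0$ and $v_1$.

Let $E$ be the disc formed by the triangles of $\partial P$ that do not contain $v_0$. The abstract cone $v_0*E$ is a triangulated ball, and its boundary $E\cup(v_0*\partial E)$ is the same complex as $\partial P$. Since $v_1$ is an interior vertex of $E$, the edge $v_0v_1$ is an axis of this cone, hence an unknotted proper arc.

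By (B), the identity of the boundary extends to a homeomorphism $v_0*E\to P$ taking this edge to $\{v\}\times[0,1]$. Use it to retriangulate $P$, and close up the cut. Now $K$ is one edge. ∎

**Lemma 2.** *If $K$ is an edge of a triangulation of $S^3$ with $n>1$ vertices, then it is an edge of a triangulation with $n-1$ vertices.*

*Proof.* **Find an embedded tetrahedron.** By connectedness, some tetrahedron has two distinct vertices $a$ and $b$. Divide it into four by coning from an interior point $c$. Divide a piece containing $a$ and $b$ into four by coning from an interior point $d$. There are now $n+2$ vertices, and $K$ is still an edge.

One of the new tetrahedra, $\sigma$, has the four distinct vertices $a,b,c,d$. Its faces of all dimensions have different vertex sets, so no two are identified. Thus its characteristic map $\Delta\to\sigma$ is a homeomorphism. The edge $K$ is a loop and no edge of $\sigma$ is, so $K$ meets $\sigma$ in at most one vertex.

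**Turn the sphere inside out.** By (A), the other tetrahedra form a ball
$$B=S^3\setminus\operatorname{int}\sigma .$$
By (B), the order-preserving identification $\partial B=\partial\sigma\to\partial\Delta$ extends to a homeomorphism $h\colon B\to\Delta$. This triangulates $\Delta$ with $n-2$ interior vertices and leaves $\partial\Delta$ unsubdivided. Composing with $q$ gives a subdivision $T$ of the one-tetrahedron sphere. It has $(n-2)+1=n-1$ vertices, and $qh(K)$ is one of its edges.

**Identify the knot.** The polygon $h(K)$ lies in $\operatorname{int}\Delta\cup\{p\}$ for some corner $p$ of $\Delta$. This set is convex, and $q$ is injective on it. Let $C$ be the convex hull of $h(K)$ and a small tetrahedron in $\operatorname{int}\Delta$. Then $h^{-1}(C)$ is a 3-ball containing $K$, and $qh$ embeds it in $S^3$.

By (C), this embedding extends to a homeomorphism $g$ of $S^3$. The triangulation $g^{-1}(T)$ has $n-1$ vertices and has $K$ itself as an edge. ∎

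This completes the proof of the Theorem.

## 4. Two complements

Neither complement is needed for the Theorem.

### Size

Lemma 2 adds exactly $3+3-1=5$ tetrahedra.

Suppose $K$ is a subcomplex of a simplicial triangulation with $t$ tetrahedra. In Lemma 1 we may use its second barycentric subdivision. Take $N$ to be the simplicial neighbourhood of $K$, take $v$ to be the midpoint of an original edge $e$ of $K$, and take $D$ to be the intersection of $N$ with the 2-cell dual to $e$.

The cone in Lemma 1 has fewer tetrahedra than $\partial P$ has triangles. So Lemma 1 produces $O(t)$ tetrahedra and vertices, and the final triangulation has $O(t)$ tetrahedra.

A diagram with $m\ge1$ crossings gives a decomposition of $S^3$ into $O(m)$ tetrahedra with the knot as a cycle of edges [HSS]. Two barycentric subdivisions make it simplicial. Our one-vertex triangulation can therefore be chosen with $O(m)$ tetrahedra. Subdividing it twice gives a simplicial 3-sphere with $O(m)$ tetrahedra in which $K$ is a cycle of four edges. In particular, we recover the linear growth for connected sums of trefoils found in [IMPS], with a larger constant.

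### Links in other manifolds

**Proposition.** *Let $L$ be a link with $\mu\ge1$ components in a closed connected 3-manifold $M$. Then $M$ has a triangulation with exactly $\mu$ vertices in which each component of $L$ is one edge.*

*Proof.* Apply the proof of Lemma 1 to disjoint tubular neighbourhoods of the components, listing the $\mu$ chosen points first in the vertex order. A neighbourhood may be a solid Klein bottle, but cutting it along a meridian disc still gives $D\times[0,1]$.

If there are more than $\mu$ vertices, choose a vertex $b\notin L$ and a neighbour $a\ne b$. Construct $\sigma$ as in Lemma 2, so that $\sigma\cap L\subset\{a\}$. Let $U\subset M$ be a ball containing $\sigma$ in its interior, and identify $U$ with a ball in $S^3$. Define $B\subset S^3$ and $h$ as before.

The compact polyhedron
$$Z=(S^3\setminus\operatorname{int}U)\cup(L\cap U)$$
meets $\sigma$ in at most $a$. The last step of Lemma 2, with $Z$ in place of $K$, gives a homeomorphism $g$ of $S^3$ that agrees with $qh$ on $Z$.

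The surjection $\varphi=g^{-1}qh\colon B\to S^3$ fixes $Z$ pointwise. Its only identifications are those generated by the two face pairings on $\partial\sigma$. It therefore maps $U\setminus\operatorname{int}\sigma$ onto $U$. Extend this restriction by the identity to a map $M\setminus\operatorname{int}\sigma\to M$.

The images of all simplices other than $\sigma$ form a triangulation of $M$, with one vertex fewer than we had before constructing $\sigma$. Each component of $L$ is still an edge. Repeat until $\mu$ vertices remain. ∎
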